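\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\sign}{sign}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\title[Short proofs for rearrangements and Orlicz-Lorentz duality]
{Short proofs of the Kami\'nska-Raynaud rearrangement formula and of
Orlicz-Lorentz duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{decreasing rearrangement, Hardy-Littlewood inequality,
K\"othe duality, Orlicz-Lorentz spaces}
\subjclass[2020]{26D15, 46B10, 46E30}

\begin{abstract}
Kami\'nska and Raynaud proved that, for an Orlicz function $\varphi$ and a
decreasing weight $w$, the modular $\int\varphi(f^*/w)w$ is the infimum of
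$\int\varphi(|f|/v)v$ over all $v\ge0$ equimeasurable with $w$. We write
$\varphi(s/t)t$ as the area of a plane region, which reduces the formula to the
inequality $|A\setminus B|\ge|A|-|B|$. Functions and sequences are treated
together, without approximation or truncation. We also give short proofs of
their theorems on the K\"othe dual and bidual of the class $M_{\varphi,w}$.
The bidual is obtained from one application of the Hahn-Banach theorem, with
no use of level functions or of Lozanovskii's duality theorem.
\end{abstract}
\maketitle

\section{Introduction and Preliminaries}

The description of the K\"othe duals of Orlicz-Lorentz spaces given by
Kami\'nska and Raynaud in \cite{KR} rests on a nonlinear formula of
Hardy-Littlewood type. The purpose of this note is to prove that formula, and
the duality theorems that accompany it, by shorter and more elementary
arguments, under the original hypotheses.

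We begin with notation. Let $I=(0,a)$, $0<a\le\infty$. The letter $\Omega$
denotes either $I$ with Lebesgue measure or $\mathbb N$ with counting measure.
In both cases $|A|$ is the measure of $A$, and integrals over $\mathbb N$ are
sums. Monotonicity is meant in the wide sense, and $\infty\cdot0=0$. Let $L^0$
be the space of real measurable functions on $\Omega$. For $f\in L^0$ put
$d_f(s)=|\{|f|>s\}|$, $s\ge0$. The \emph{decreasing rearrangement}
$f^*:\Omega\to[0,\infty]$ is the decreasing function, right continuous if
$\Omega=I$, such that $d_{f^*}=d_f$. We write $f\sim g$ if $d_f=d_g$. Note that
$f^*\le g^*$ if and only if $d_f\le d_g$.

A \emph{weight} is a decreasing function $w:\Omega\to[0,\infty)$, not
identically zero. On $I$ we put $W(t)=\int_0^tw$, which may be infinite, and
$v\prec w$ means that $\int_0^tv^*\le W(t)$ for all $t\in I$. An
\emph{Orlicz function} is a strictly increasing convex function $\varphi$ on
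$[0,\infty)$ with $\varphi(0)=0$. It is an \emph{$N$-function} if
$\varphi(u)/u$ tends to $0$ at $0$ and to $\infty$ at $\infty$. In that case
$\varphi_*(u)=\sup_{s\ge0}(su-\varphi(s))$ is an $N$-function too, and
$\varphi_{**}=\varphi$. For $0\le s\le\infty$ and $0\le t<\infty$ let
\[
\psi(s,t)=\varphi\Big(\frac st\Big)t\quad(t>0),\qquad
\psi(s,0)=\infty\quad(s>0),\qquad \psi(0,0)=0,
\]
where $\varphi(\infty)=\infty$. For $f,v\in L^0$ with $v\ge0$ define
\[
\Psi(f,v)=\int_\Omega\psi(|f|,v),\qquad
M(f)=\Psi(f^*,w)=\int_\Omega\varphi\Big(\frac{f^*}w\Big)w .
\]
On $I$ define also $P(f)=\inf\{\Psi(f,v):v\ge0,\ v\prec w\}$. The classes
$M_{\varphi,w}$ and $\cM_{\varphi,w}$ consist of those $f$ for which,
respectively,
\[
\|f\|_M=\inf\{\epsilon>0:M(f/\epsilon)\le1\}\quad\text{and}\quad
\|f\|_\cM=\inf\{\epsilon>0:P(f/\epsilon)\le1\}
\]
are finite. The first class need not be linear. The \emph{K\"othe dual} of a
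class $E\subset L^0$ is $E'=\{g\in L^0:fg\in L_1\text{ for all }f\in E\}$, and
we put $\|g\|_{E'}=\sup\{\int|fg|:\|f\|_E\le1\}$.

Three textbook facts about functions on $I$ are used in sections
\ref{sec:M} and \ref{sec:P}. None is needed in section \ref{sec:formula}. The
first is the Hardy-Littlewood formula \cite[Chap.~2, Theorems 2.2 and 2.7]{BS}:
\begin{equation}\label{HL}
\int_If^*g^*=\sup\Big\{\int_I|\tilde fg|:\ \tilde f^*\le f^*\Big\},
\qquad f,g\in L^0 .
\end{equation}
The second is Amemiya's formula for the Orlicz norm (see \cite{HM}), applied to
the measure $w\,dt$. For an $N$-function $\varphi$ and $g\in L^0$ let
$\Phi(g)=\int_I\varphi_*(g^*)w$. Then, infinite values included,
\begin{equation}\label{Am}
\|g\|^0:=\sup\Big\{\int_Ig^*hw:\ h\ge0,\ \int_I\varphi(h)w\le1\Big\}
=\inf_{k>0}\frac{1+\Phi(kg)}k .
\end{equation}
The \emph{Orlicz-Lorentz space} $\Lambda^0_{\varphi_*,w}$ is the set where
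$\|\cdot\|^0$ is finite. If $W<\infty$, it is a rearrangement invariant (r.i.)
Banach function space with the Fatou property. The third fact is that for any
such space $E$ one has $E'=\{g:\|g\|_{E'}<\infty\}$, and $E'$ is again an r.i.\
Banach function space with the Fatou property
\cite[Chap.~1, sec.~2 and Chap.~2, sec.~4]{BS}.

We now describe the results and the earlier proofs. Section \ref{sec:formula}
is devoted to the main theorem of \cite{KR} (Theorems 2.4 and 2.5 there),
\[
M(f)=\inf\{\Psi(f,v):\ v\ge0,\ v\sim w\}.
\]
The original proof passes through an induction for finite sequences, an
inequality for matrices, and successive approximations of $f$ and $w$. The same
authors later found a shorter route \cite[Theorem 3.1]{KR19}, and it is the
closest to ours. It goes from $(f\wedge g)^*\le f^*\wedge g^*$, through a
reduction to bounded functions, to an integral inequality for positive parts,
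and from there to a submajorization between rearrangements taken with respect
to the measures $w\,dt$ and $v\,dt$. The modular inequality then follows from
the Hardy-Littlewood-P\'olya theorem. Here these steps are replaced by a single
use of Tonelli's theorem.

The method is the layer-cake principle. It was applied by Crowe, Zweibel and
Rosenbloom \cite{CZR} to the inequality of Lorentz \cite{Lo}; see \cite{BH} for
the history, and \cite[Theorem 3.5]{LL} for a similar use of differences of
level sets. Writing $\psi$ as a superposition of the functions $(s-ct)_+$ is
also familiar from the theory of $f$-divergences. The general inequality in
\cite{BH} concerns finite integrands and functions vanishing at infinity, while
$\psi$ is infinite on a half-axis and $w$ need not tend to zero. In the
representation of Lemma \ref{area}, zeros of the weights and infinite values
need no separate argument. The minimizing weight comes from the construction of
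Ryff \cite{Ry}, which we include with its proof.

In section \ref{sec:M} we show that $M'_{\varphi,w}=\Lambda^0_{\varphi_*,w}$
\cite[Theorem 3.10]{KR}. The original proof rearranges a test function with
respect to $w\,dt$, shows that $M'_{\varphi,w}$ is stable under rearrangement,
and treats $W=\infty$ separately. We avoid all three steps. The main
observation is that section \ref{sec:formula} gives $M(hw)\le\int\varphi(h)w$
for every $h\ge0$, monotone or not.

In section \ref{sec:P} we show that
$\cM_{\varphi,w}=(\Lambda^0_{\varphi_*,w})'=M''_{\varphi,w}$
\cite[Proposition 4.11, Corollaries 4.12 and 4.13]{KR}; the first equality is
credited there to Le\'snik. The proof in \cite{KR} establishes the
rearrangement invariance of $P$ by a case analysis and the Fatou property by
Helly's theorem, and then applies the Lorentz-Luxemburg theorem. The proof in
\cite{KLR} uses Lozanovskii's duality theorem, and the one in \cite{KR19} uses
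Halperin's level functions and covers more general spaces. We check directly
that $P$ is the convex conjugate of $\Phi$. Rearrangement invariance and the
Fatou property then come out as consequences. The idea of producing a weight by
convex separation is classical, for instance in Maurey's factorization theory
\cite{Ma}.

No result of \cite{KR}, \cite{KLR} or \cite{KR19} is used below. The other
topics of \cite{KR} (criteria for linearity and normability, concavity, Banach
envelopes, and $\cM_{\varphi,w}$ when $\varphi$ is not an $N$-function) are not
discussed.

\section{The Rearrangement Formula}\label{sec:formula}

In this section $\varphi$ is any Orlicz function and $w$ is any weight on
$\Omega$. Let $\varphi'$ be the right derivative of $\varphi$, and let
\[
q(\lambda)=\inf\{u>0:\varphi'(u)\ge\lambda\}\in[0,\infty],\qquad\lambda>0 .
\]
For $u>0$ we have $q(\lambda)\le u$ if and only if $\lambda\le\varphi'(u)$.

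\begin{lemma}\label{area}
For all measurable $f:\Omega\to[0,\infty]$ and $v:\Omega\to[0,\infty)$,
\begin{equation}\label{cake}
\Psi(f,v)=\int_0^\infty\!\!\int_0^\infty
\big|\{f>r\}\setminus\{q(\lambda)v>r\}\big|\,dr\,d\lambda .
\end{equation}
\end{lemma}

\begin{proof}
The number $\psi(s,t)$ is the area of the region
\[
\{(r,\lambda)\in(0,\infty)^2:\ q(\lambda)t\le r<s\}.
\]
Indeed, for $t>0$ this area is $\int_0^s\varphi'(r/t)\,dr=\varphi(s/t)t$, and
for $t=0$ the region is the strip $(0,s)\times(0,\infty)$. Put $s=f(x)$,
$t=v(x)$, integrate in $x$, and apply Tonelli's theorem.
\end{proof}

The proof also shows that $\psi(s,t)$ increases with $s$ and decreases with $t$.

\begin{proposition}\label{ineq}
If $v\ge0$ and $v^*\le w$, then $M(f)\le\Psi(f,v)$ for every $f\in L^0$.
\end{proposition}

\begin{proof}
Fix $r,\lambda>0$ and let
\[
A=\{|f|>r\},\quad B=\{q(\lambda)v>r\},\quad
A_0=\{f^*>r\},\quad B_0=\{q(\lambda)w>r\}.
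\]
Then $|A|=|A_0|$ and $|B|\le|B_0|$. By \eqref{cake} it suffices to show that
$|A_0\setminus B_0|\le|A\setminus B|$. This is trivial if $A_0\subset B_0$.
Otherwise, both sets being initial intervals of $\Omega$, we have
$B_0\subset A_0$ and $|B_0|<\infty$. Hence
\[
|A_0\setminus B_0|=|A_0|-|B_0|\le|A|-|B|\le|A\setminus B| .\qedhere
\]
\end{proof}

To obtain equality we make the sets $A$ and $B$ nested. Given $f\in L^0$, order
$\Omega$ totally by writing $y\preceq x$ if $|f(y)|>|f(x)|$, or if
$|f(y)|=|f(x)|$ and $y\le x$. The \emph{rank} of $x$ is
\[
\tau(x)=|\{y\in\Omega:\ y\preceq x\}|\in[0,\infty].
\]
The function $\tau$ is measurable by Tonelli's theorem. We put $w(\infty)=0$.

\begin{proposition}\label{rank}
Assume that $d_f(s)<\infty$ for all $s>0$. Then $|\{\tau\le t\}|=t$ for all
$t\in\Omega$, and for every weight $w$,
\[
w\circ\tau\sim w\qquad\text{and}\qquad\Psi(f,w\circ\tau)=\Psi(f^*,w).
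\]
\end{proposition}

\begin{proof}
Let $t\in\Omega$ and $s=f^*(t)$. Since $d_f$ is finite on $(0,\infty)$, we have
$s<\infty$ and $|\{|f|>s\}|\le t\le|\{|f|\ge s\}|$. So for a suitable
$c\in[0,\infty]$ the set
\[
E_t=\{|f|>s\}\cup\{x<c:\ |f(x)|=s\}
\]
has measure $t$. It is an initial segment for $\preceq$. Thus $\tau\le t$ on
$E_t$ and $\tau\ge t$ off $E_t$, the latter inequality being strict if
$\Omega=\mathbb N$. It follows that $\{\tau\le t\}=E_t$ if $\Omega=\mathbb N$,
and that $E_t\subset\{\tau\le t\}\subset E_{t'}$ for all $t'>t$ in $I$ if
$\Omega=I$. Hence $|\{\tau\le t\}|=t$. In particular
$\tau\in\Omega\cup\{\infty\}$ a.e., and $v=w\circ\tau$ satisfies $v\sim w$.

Both $|f|$ and $v$ decrease along $\preceq$. So the sets $A$ and $B$ of the
preceding proof are initial segments for $\preceq$, up to null sets, and one
contains the other. Since $|A|=|A_0|<\infty$ and $|B|=|B_0|$, we get
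$|A\setminus B|=(|A|-|B|)_+=|A_0\setminus B_0|$. Now apply \eqref{cake}.
\end{proof}

A map $\sigma:\Omega\to\Omega$ is \emph{measure preserving} if
$|\sigma^{-1}(A)|=|A|$ for all measurable $A$. On $\mathbb N$ these are the
permutations. On $I$ such a map can always be made onto: redefine it on a
Cantor null set so that this set is mapped onto $I$.

\begin{theorem}\label{main}
Let $\varphi$ be an Orlicz function, $w$ a decreasing weight on $\Omega=I$ or
$\Omega=\mathbb N$, and $f\in L^0$.

{\rm(i)} We have
\[
\int_\Omega\varphi\Big(\frac{f^*}w\Big)w
=\min_{v\ge0,\ v\sim w}\int_\Omega\varphi\Big(\frac{|f|}v\Big)v
=\min_{v\ge0,\ v^*\le w}\int_\Omega\varphi\Big(\frac{|f|}v\Big)v .
\]

{\rm(ii)} If $\Omega=(0,a)$ with $a<\infty$, the minimum is attained at
$v=w\circ\sigma$ for a measure preserving map $\sigma$ of $I$ onto $I$. In
particular, if $w>0$, it is attained at some $v>0$ with $v\sim w$.
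\end{theorem}

\begin{proof}
By Proposition \ref{ineq} we only need one $v\sim w$ with $\Psi(f,v)\le M(f)$.
If $d_f$ is finite on $(0,\infty)$, take $v=w\circ\tau$. If $d_f(s)=\infty$ for
some $s>0$, then $\psi(f^*,w)\ge\psi(s,w(1))>0$ on $\Omega\cap[1,\infty)$, a set
of infinite measure. So $M(f)=\infty$ and $v=w$ will do. In case (ii), $d_f$ is
finite and $\tau\in I$ a.e., so $\tau$ agrees a.e.\ with a measure preserving
map of $I$ onto $I$.
\end{proof}

The proviso $w>0$ in (ii), which is implicit in \cite{KR}, is needed for a
positive $v\sim w$ to exist. The second equality in (i) is
\cite[Corollary 2.11]{KR}. We also recover the refinement for infinite measure
given in \cite[Theorem 2.9]{KR}.

\begin{corollary}\label{control}
Let $\Omega=(0,\infty)$ or $\mathbb N$, and let $w>0$. If $M(f)=\infty$, or if
$\int_\Omega\psi(f^*(t),w(2t))\,dt<\infty$, then $M(f)$ is the infimum of
$\Psi(f,w\circ\sigma)$ over the measure preserving maps $\sigma$ of $\Omega$
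onto $\Omega$. Hence it is also the infimum of $\Psi(f,v)$ over $v>0$, $v\sim w$.
\end{corollary}

\begin{proof}
By Proposition \ref{ineq} we may assume that $M(f)<\infty$, so that $d_f$ is
finite on $(0,\infty)$. Then $f=0$ on $Z=\{\tau=\infty\}$. Given
$T\in\mathbb N$, let $\rho=\tau$ off $Z$ and $\rho(x)=x+T+\frac12$ on $Z$. Put
$D(t)=|\{\rho\le t\}|$. For $t\in\Omega$ we have
\[
D(t)=t+\big|Z\cap(0,t-T-\tfrac12]\big|\le2t,\qquad D(t)=t\ \text{ if }t\le T .
\]
The map $\sigma=D\circ\rho$ is measure preserving. On $(0,\infty)$ this holds
because $D$ is an increasing homeomorphism, and on $\mathbb N$ because $\rho$ is
one-to-one and $\sigma$ lists its values in increasing order. By Proposition
\ref{rank} for the weight $w\circ D$,
\[
\Psi(f,w\circ\sigma)=\Psi(f^*,w\circ D)\le M(f)+\int_{t>T}\psi(f^*(t),w(2t))\,dt .
\]
Let $T\to\infty$.
\end{proof}

\begin{remark}
The hypothesis of Corollary \ref{control} holds in both cases considered in
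\cite{KR}. The first is that $w$ is \emph{$\varphi$-controlled}, that is,
$\psi(c,w(2t))\le K\psi(c,w(t))$ for some $K$ and all $c>0$, $t\in\Omega$. The
second is that $M(D_2f)<\infty$, where $D_2f(t)=f(t/2)$, or
$D_2f(n)=f(\lceil n/2\rceil)$ for sequences.
\end{remark}

\section{The K\"othe dual of the class $M_{\varphi,w}$}\label{sec:M}

From now on $\Omega=I$ and $\varphi$ is an $N$-function. In this section $W$ may
be infinite. Since $M_{\varphi,w}$ need not be linear, we use the following
lemma in place of the uniform boundedness principle.

\begin{lemma}\label{hump}
Let $f,g\in L^0$ with $f\ge0$, $f^*<\infty$ and $\int_Ifg^*=\infty$. Then
$\int_I|\tilde fg|=\infty$ for some $\tilde f\in L^0$ with $\tilde f^*\le f^*$.
\end{lemma}

\begin{proof}
Choose disjoint sets $J_n\subset I$ with $\int_{J_n}fg^*>n$. If $g^*$ is finite,
this is possible because the measure $fg^*\,dt$ is infinite, $\sigma$-finite and
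nonatomic. Otherwise $g^*\equiv\infty$, and any disjoint non-null subsets of
$\{f>0\}$ will do. Then $\int_I(f\chi_{J_n})^*g^*>n$, so by \eqref{HL} there are
$f_n\ge0$ with $f_n^*\le(f\chi_{J_n})^*$ and $\int_If_n|g|>n$. The function
$\tilde f=\sup_nf_n$ satisfies $d_{\tilde f}\le\sum_nd_{f\chi_{J_n}}\le d_f$. So
it is finite a.e.\ and has the required properties.
\end{proof}

\begin{theorem}\label{dual}
Let $\varphi$ be an $N$-function and $w$ a decreasing weight on $I$. Then
$M'_{\varphi,w}=\Lambda^0_{\varphi_*,w}$, and for every $g\in L^0$,
\[
\|g\|^0=\sup\Big\{\int_I|fg|:\ \|f\|_M\le1\Big\}.
\]
\end{theorem}

\begin{proof}
By monotone convergence, $\|f\|_M\le1$ if and only if $M(f)\le1$. Call $h\ge0$
\emph{admissible} if $\int_I\varphi(h)w\le1$. If $M(f)\le1$, then $f^*=hw$ a.e.\
with $h$ admissible, and so $\int_I|fg|\le\int_Ig^*hw\le\|g\|^0$. This proves one
inequality and the inclusion $\Lambda^0_{\varphi_*,w}\subset M'_{\varphi,w}$.

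Conversely, let $h$ be admissible and $f=hw$. Proposition \ref{ineq} with $v=w$
gives $M(f)\le\Psi(f,w)\le1$. Hence $M(\tilde f)\le1$ whenever
$\tilde f^*\le f^*$, and by \eqref{HL},
\[
\int_Ig^*hw\le\int_If^*g^*\le\sup\Big\{\int_I|\tilde fg|:\ M(\tilde f)\le1\Big\}.
\]
This is the other inequality.

Finally, let $\|g\|^0=\infty$, and choose admissible $h_n$, $n\ge1$, vanishing
where $w=0$ and such that $\int_Ig^*h_nw\ge2^n$. By convexity
$h=\sum_n2^{-n}h_n$ is admissible, and $\int_Ig^*hw=\infty$. Lemma \ref{hump}
applied to $f=hw$ gives $\tilde f$ with $M(\tilde f)\le1$ and
$\tilde fg\notin L_1$. So $g\notin M'_{\varphi,w}$.
\end{proof}

\section{The spaces $\cM_{\varphi,w}$}\label{sec:P}

Assume now that $W<\infty$ on $I$. Let $S$ be the space of simple functions on
$I$ with bounded support, and $S_+$ its positive cone. By \eqref{HL},
$\|h\|_w=\int_Ih^*w$ is a seminorm on $S$, and a function $v\ge0$ satisfies
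$v\prec w$ if and only if $\int_Av\le W(|A|)$ for all bounded measurable
$A\subset I$. For such $v$ and for $h\in S_+$,
\begin{equation}\label{Hardy}
\int_Ihv=\int_0^\infty\Big(\int_{\{h>r\}}v\Big)dr
\le\int_0^\infty W(d_h(r))\,dr=\|h\|_w .
\end{equation}
Note also that $g\mapsto\varphi_*(g)$ is a bijection of $S_+$, and that
$\Phi(g)=\|\varphi_*(g)\|_w$ for $g\in S_+$.

We use the Hahn-Banach theorem in its well known sandwich form (see \cite{Si}).

\begin{lemma}\label{sandwich}
Let $p$ be a sublinear functional on $S$, and let $\kappa:S_+\to\mathbb R$ be
concave with $\kappa\le p$. Then there is a linear functional $L\le p$ on $S$
such that $\kappa\le L$ on $S_+$.
\end{lemma}

\begin{proof}
The functional $p_1(x)=\inf\{p(x+ch)-c\kappa(h):c\ge0,\ h\in S_+\}$ lies between
$-p(-x)$ and $p(x)$, and it is sublinear because $\kappa$ is concave. Since
$p_1(-h)\le-\kappa(h)$ for $h\in S_+$, any linear $L\le p_1$ will do.
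\end{proof}

\begin{proposition}\label{conj}
For every $f\in L^0$ the infimum defining $P(f)$ is attained, and
\[
P(f)=\sup_{g\in S_+}\Big(\int_I|f|g-\Phi(g)\Big).
\]
\end{proposition}

\begin{proof}
We may assume that $f\ge0$. Denote the supremum by $C$. For all finite
$s,t\ge0$ we have $\psi(s,t)=\sup_{u\ge0}(su-\varphi_*(u)t)$. Consequently, for
$0\le v\prec w$,
\begin{equation}\label{Young}
\Psi(f,v)=\sup_{g\in S_+}\int_I\big(fg-\varphi_*(g)v\big).
\end{equation}
To see that the right side is not smaller, enumerate the nonnegative rationals
as $u_1=0,u_2,\dots$. The functions
$\chi_{(0,n)}\max_{j\le n}(fu_j-\varphi_*(u_j)v)$ are nonnegative, have the form
$fg-\varphi_*(g)v$ with $g\in S_+$, and increase to $\psi(f,v)$.

By \eqref{Young} and \eqref{Hardy}, $\Psi(f,v)\ge C$ whenever $0\le v\prec w$.
It remains to find such a $v$ with $\Psi(f,v)\le C$, assuming that $C<\infty$.
The functional
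\[
\kappa(h)=\int_If\,\varphi_*^{-1}(h)-C,\qquad h\in S_+,
\]
is concave, and $\kappa(h)\le\|h\|_w$ by the definition of $C$. Let $L$ be given
by Lemma \ref{sandwich} with $p=\|\cdot\|_w$. Since $|L(\chi_A)|\le W(|A|)$ and
$W(0+)=0$, the set function $A\mapsto L(\chi_A)$ is an absolutely continuous
signed measure on each $I\cap(0,n)$. By the Radon-Nikod\'ym theorem there is
$v_0$ such that $L(h)=\int_Ihv_0$ for all $h\in S$. Put $v=|v_0|$. For bounded
$A$,
\[
\int_Av=L(\chi_A\sign v_0)\le W(|A|),
\]
so $v\prec w$. For $g\in S_+$,
\[
\int_Ifg-C=\kappa(\varphi_*(g))\le L(\varphi_*(g))\le\int_I\varphi_*(g)v ,
\]
so $\Psi(f,v)\le C$ by \eqref{Young}.
\end{proof}

\begin{theorem}\label{bidual}
Let $\varphi$ be an $N$-function and $w$ a decreasing weight with $W<\infty$ on
$I$. Then, with equality of norms,
\[
\cM_{\varphi,w}=(\Lambda^0_{\varphi_*,w})'=M''_{\varphi,w}
\qquad\text{and}\qquad
\cM'_{\varphi,w}=\Lambda^0_{\varphi_*,w}.
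\]
In particular $\cM_{\varphi,w}$ is a rearrangement invariant Banach function
space with the Fatou property.
\end{theorem}

\begin{proof}
By Proposition \ref{conj}, $P(f/\epsilon)\le1$ if and only if
$\int_I|f|g\le\epsilon(1+\Phi(g))$ for all $g\in S_+$. Replacing $g$ by $kg$ and
using \eqref{Am}, we see that this is equivalent to
$\int_I|f|g\le\epsilon\|g\|^0$ for all $g\in S_+$. By monotone convergence,
therefore,
\[
\|f\|_\cM=\sup\Big\{\int_I|fg|:\ \|g\|^0\le1\Big\}.
\]
Thus $\cM_{\varphi,w}=(\Lambda^0_{\varphi_*,w})'$, which gives the last
assertion. By Theorem \ref{dual} this space is $M''_{\varphi,w}$.

The displayed formula also shows that
$\Lambda^0_{\varphi_*,w}\subset\cM'_{\varphi,w}$ contractively. On the other
hand $P\le M$ by Theorem \ref{main}, so
$\cM'_{\varphi,w}\subset M'_{\varphi,w}=\Lambda^0_{\varphi_*,w}$ contractively.
\end{proof}

\end{document}
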